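\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uX}{\underline{X}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Quasi-stationary distributions and their domains of attraction for L\'evy processes on the half-line}
\end{center}
\begin{center}
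Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an arbitrary L\'evy process with non-monotone paths, killed on entering the negative half-line, all quasi-stationary distributions are determined.
Under an aperiodicity condition which cannot be removed, it is shown that the law conditioned on survival converges if and only if the truncated logarithmic tail rate of the initial distribution has a positive limit. This identifies the domains of attraction.
In particular, the Yaglom limit exists as soon as a quasi-stationary distribution does.
The exact asymptotics of the survival probability is obtained in the same generality.
\end{abstract}

\section{Introduction}

Let $X$ be a real-valued L\'evy process and let $\tau:=\inf\{t>0\mid X_t<0\}$.
For an initial distribution $\mu$ on $[0,\infty)$ with $\bP_\mu[\tau>0]>0$, put
\begin{align}
\mu_t(dx):=\bP_\mu[X_t\in dx\mid \tau>t]\quad(t>0).
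\end{align}
The distribution $\mu$ is \textit{quasi-stationary} if $\mu_t=\mu$ for every $t>0$. In this case $\bP_\mu[\tau>t]=\e^{-\lambda t}$ for a constant $\lambda$, the \textit{rate} of $\mu$.
The \textit{domain of attraction} of a quasi-stationary distribution $\nu$ consists of those $\mu$ for which $\mu_t\to\nu$ weakly. If it contains the point masses, $\nu$ is the \textit{Yaglom limit}.
In this paper we find the quasi-stationary distributions and their domains of attraction, allowing jumps of both signs and making no regularity assumption on the L\'evy measure.

Yamato \cite{Yamato} treated spectrally positive processes. He proved that the quasi-stationary distributions are $\lambda W^{(-\lambda)}(x)dx$, $0<\lambda\le\lambda_0$, where $W^{(q)}$ is the scale function. Noba and Yamato \cite{NY} extended the approach to standard processes without negative jumps.
For two-sided jumps, Groisman and Jonckheere \cite{GJ} found the set of possible rates and constructed a quasi-stationary distribution for each of them. They assumed a Gaussian component and exponential moments on both sides, and did not consider uniqueness.

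Kyprianou and Palmowski \cite{KP} obtained the Yaglom limit when a suitable Esscher transform of $X$ is attracted to a stable law or has a regularly varying tail. The same conditions appear in \cite[Corollary 1.6]{Yamato}.
Denisov and Shneer \cite{DS} proved that $\bP_x[\tau>t]\sim V(x)\bP[X_t\ge0]/t$, assuming a ratio limit property of $X_t$ and that $\bP[X_t\ge0]/t$ is a convolution equivalent function. They verified these assumptions for several classes of processes.

Domains of attraction have been studied for particular processes.
Sufficient conditions for Brownian motion with drift are due to Mart\'inez, Picco and San Mart\'in \cite{MPS}; see also Lee and Ben-Ari \cite{LB}.
Pollett \cite{Pollett} gave sufficient conditions for the continuous-time simple random walk, and left open both the critical case and the problem of a necessary and sufficient condition.
For a different model, stable branching processes in a Brownian environment, Li \cite{Li} obtained a complete criterion in terms of the logarithm of the initial tail. Our criterion has the same form as his.

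\subsection{Main results}

As in \cite{Yamato}, we exclude monotone paths: throughout, neither $X$ nor $-X$ is a subordinator. Equivalently, $\bP[X_t>0]$ and $\bP[X_t<0]$ are positive for all $t>0$, where $\bP:=\bP_0$. Define
\begin{align}
\varphi(\theta):=\log\bE[\e^{\theta X_1}]\in(-\infty,\infty]\quad(\theta\ge0),\qquad
\lambda_0:=-\min_{\theta\ge0}\varphi(\theta).
\end{align}
The function $\varphi$ is lower semicontinuous, is strictly convex where finite, and tends to $\infty$. Hence the minimum is attained at a unique point $\theta_0\in[0,\infty)$.
We have $\lambda_0>0$ if and only if $\varphi(\theta)<\infty$ for some $\theta>0$ and $\bE X_1\in[-\infty,0)$.
For $0<\lambda\le\lambda_0$, let $\theta(\lambda)$ be the unique solution of $\varphi(\theta)=-\lambda$ in $(0,\theta_0]$.

Let $\bG$ be the smallest closed subgroup of $\bR$ which carries $X_t$ for all $t$, and let $\bG_+:=\bG\cap[0,\infty)$. Thus $\bG=\bR$, unless $X$ is a driftless compound Poisson process on a lattice $\bG=h\bZ$.
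For $\theta>0$, let $\cE_\theta$ be the set of probability distributions $\zeta$ on $[0,\infty)$ such that
\begin{align}
\zeta[x+y,\infty)=\e^{-\theta y}\zeta[x,\infty)\quad(x\ge0,\ y\in\bG_+).
\end{align}
Exactly one element $\gamma_\theta$ of $\cE_\theta$ is carried by $\bG$. If $\bG=\bR$, it is the exponential distribution and $\cE_\theta=\{\gamma_\theta\}$. If $\bG=h\bZ$, it is geometric, and $\cE_\theta$ consists of its convolutions with the distributions on $[0,h)$.

Finally, let $\rho_\lambda$ be the infinitely divisible distribution on $[0,\infty)$ given by
\begin{align}\label{eq:rho}
\int\e^{-\beta x}\rho_\lambda(dx)=\exp\left(-\int_0^\infty \e^{\lambda r}\,\bE[1-\e^{-\beta X_r},\,X_r>0]\,\frac{dr}{r}\right)\quad(\beta\ge0).
\end{align}
It is well defined for $\lambda<0$ by Theorem \ref{thm:WH}, and for $0<\lambda\le\lambda_0$ by Lemma \ref{lem:finite}.

\begin{Thm}\label{thm:QSD}
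A quasi-stationary distribution exists if and only if $\lambda_0>0$. In that case the set of rates is $(0,\lambda_0]$, and the quasi-stationary distributions with rate $\lambda$ are exactly $\zeta*\rho_\lambda$, $\zeta\in\cE_{\theta(\lambda)}$. In particular,
\begin{align}
\nu_\lambda:=\gamma_{\theta(\lambda)}*\rho_\lambda
\end{align}
is the only quasi-stationary distribution on $\bG_+$ with rate $\lambda$.
\end{Thm}

For the limit theorems we use the following aperiodicity condition.
\begin{itemize}
\item[(A)] Either $X_1$ is non-lattice (that is, not carried by a set $a+h\bZ$), or $\bG\ne\bR$.
\end{itemize}

\begin{Thm}\label{thm:DoA}
Assume {\rm(A)}, and let $\mu$ be a distribution on $\bG_+$ with $\bP_\mu[\tau>0]>0$. Then $\mu_t$ converges weakly to a probability distribution as $t\to\infty$ if and only if the limit
\begin{align}\label{eq:tail}
\theta:=\lim_{x\to\infty}\min\left\{\theta_0,\,-\frac1x\log\mu[x,\infty)\right\}
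\end{align}
exists and is positive. The limit of $\mu_t$ is then $\nu_\lambda$ with $\lambda=-\varphi(\theta)$.
The convergence holds in total variation if $\bG\neq\bR$ or if the law of $X_u$ is not singular for some $u>0$.
\end{Thm}

Here $\log0=-\infty$. Spelled out, the theorem gives the following description.

\begin{Cor}\label{cor:DoA}
Assume {\rm(A)} and $\lambda_0>0$, and let $\mu$ be as in Theorem \ref{thm:DoA}.
\begin{enumerate}
\item[\rm(i)] For $0<\lambda<\lambda_0$, we have $\mu_t\to\nu_\lambda$ if and only if $x^{-1}\log\mu[x,\infty)\to-\theta(\lambda)$.
\item[\rm(ii)] We have $\mu_t\to\nu_{\lambda_0}$ if and only if $\int\e^{\beta x}\mu(dx)<\infty$ for every $\beta<\theta_0$. In particular, $\nu_{\lambda_0}$ is the Yaglom limit.
\end{enumerate}
\end{Cor}

The formula of Denisov and Shneer also holds without further assumptions whenever $\lambda_0>0$. Write $\uX_t:=\inf_{s\le t}X_s$.

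\begin{Thm}\label{thm:surv}
Assume {\rm(A)} and $\lambda_0>0$. For every $x>0$ in $\bG$, as $t\to\infty$,
\begin{align}
\bP_x[\tau>t]\sim V(x)\frac{\bP[X_t\ge0]}{t},\qquad
V(x):=\int_0^\infty\e^{\lambda_0u}\,\bE_x[\e^{\theta_0\uX_u},\,\tau>u]\,du\in(0,\infty).
\end{align}
\end{Thm}

\begin{Rem}
Condition (A) cannot be removed from Theorem \ref{thm:DoA}. It fails exactly when $X_t-ct$ is a compound Poisson process on a lattice $h\bZ$ for some $c\ne0$. For $\mu=\delta_x$, the law $\mu_t$ is then carried by $x+ct+h\bZ$. Along $t=nh/|c|$ and $t=(n+\frac12)h/|c|$ these are two disjoint closed sets, so $\mu_t$ has no limit, although the limit \eqref{eq:tail} equals $\theta_0$. Theorem \ref{thm:QSD} covers this periodic case, but we do not describe its domains of attraction.
\end{Rem}

\begin{Rem}
The proof of Theorem \ref{thm:QSD} passes from a killed random walk to its ladder heights, an idea used by Doney \cite{Doney} for harmonic functions of walks on $\bZ$.
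Lemma \ref{lem:ratio} is a ratio limit theorem of the type studied by Stone \cite{Stone}. We prove it by the conditioning argument familiar from large deviation theory (see Csisz\'ar \cite{Csiszar}).
The last step of the necessity part of Theorem \ref{thm:DoA} parallels that in \cite{Li}.
The main new steps are Proposition \ref{prop:key}, which transfers the ratio limit theorem to the killed process through the stick-breaking representation of the infimum, and the estimate in Lemma \ref{lem:conv}.
\end{Rem}

\subsection*{Outline of the paper}

Section \ref{sec:pre} collects the known results that we use. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:QSD}, \ref{thm:DoA} and \ref{thm:surv}, in this order. Examples are given in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

The letter $C$ denotes finite constants which may change from line to line. The restriction of a measure $\sigma$ to $[0,\infty)$ is written $\sigma|_+$.

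\subsection{Large deviations}

For $\beta\ge0$ with $\varphi(\beta)<\infty$, let $\bP^\beta$ be the Esscher transform, which has density $\e^{\beta X_t-\varphi(\beta)t}$ with respect to $\bP$ up to time $t$. Let $A$ be an event determined by $(X_s)_{s\le t}$ and possibly by auxiliary variables independent of $X$, and let $\xi$ be a real random variable independent of all these. Since $1\{x\ge0\}\le\e^{\beta x}$,
\begin{align}\label{eq:tilt}
\bP[A,\ \xi+X_t\ge0]\le\bE[\e^{\beta\xi}]\,\e^{\varphi(\beta)t}\,\bP^\beta[A].
\end{align}
Set
\begin{align}
g_r(z):=\bP[z+X_r\ge0],\qquad I(w):=\sup_{\beta\ge0}\,(\beta w-\varphi(\beta)).
\end{align}
We have $0\le I(w)\le-\log\bP[X_1\ge w]$. Hence the convex function $I$ is finite and continuous in a neighbourhood of $(-\infty,0]$, and $I(-\infty)=0$. Moreover $I(0)=\lambda_0$.

\begin{Thm}[Cram\'er; see \cite{CP}]\label{thm:Cramer}
If $r\to\infty$ and $-z/r\to w\le0$, then $r^{-1}\log g_r(z)\to-I(w)$.
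\end{Thm}

No moment assumption is needed here. The statement in \cite{CP} is for integer $r$ and $z=-wr$. The form above follows from \eqref{eq:tilt}, the continuity of $I$, the monotonicity of $g_r$ and the bound $g_r(z)\ge g_{\lfloor r\rfloor}(z-R)\bP[\uX_1\ge-R]$.

For $0<\theta\le\theta_0$, put $v:=\varphi'(\theta-)\in(-\infty,0]$ and, for $\delta>0$,
\begin{align}\label{eq:J}
\begin{aligned}
&J:=\{v\}, && J_\delta:=[v-\delta,v+\delta] &&\text{if }\theta<\theta_0,\\
&J:=[v,0], && J_\delta:=[v-\delta,\infty) &&\text{if }\theta=\theta_0.
\end{aligned}
\end{align}
Every $w\in J$ is a subgradient of $\varphi$ at $\theta$, so
\begin{align}\label{eq:IJ}
I(w)=\theta w-\varphi(\theta)\quad(w\in J).
\end{align}

\begin{Lem}\label{lem:Chernoff}
Let $0<\theta\le\theta_0$ and $\delta>0$. There are $\kappa,c>0$ such that $\bP^\beta[X_r/r\notin J_\delta]\le2\e^{-cr}$ for all $r>0$ and $\beta\in[\theta-\kappa,\theta)$.
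\end{Lem}

\begin{proof}
Choose $\kappa\in(0,\theta/2)$ such that $|\varphi'-v|\le\delta/2$ on $[\theta-2\kappa,\theta)$ and, if $\theta<\theta_0$, also on $[\theta,\theta+\kappa]\subset(0,\theta_0)$. Markov's inequality gives
\[
\bP^\beta[X_r<(v-\delta)r]\le\e^{r(\kappa(v-\delta)+\varphi(\beta-\kappa)-\varphi(\beta))}\le\e^{-\kappa\delta r/2}.
\]
If $\theta<\theta_0$, the event $\{X_r>(v+\delta)r\}$ is treated in the same way.
\end{proof}

\subsection{Factorization identities}

\begin{Thm}[Wiener--Hopf factorization; {\cite[Section 45]{Sato}}]\label{thm:WH}
Let $e_q$ be an independent exponential time with rate $q>0$. Then $\uX_{e_q}$ and $X_{e_q}-\uX_{e_q}$ are independent, and the latter has the law $\rho_{-q}$ given by \eqref{eq:rho}.
\end{Thm}

Fix $t>0$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform variables on $(0,1)$, independent of $X$, and put $\ell_i:=tU_i\prod_{j<i}(1-U_j)$. Let $\Delta_i$ be the increment of $X$ over the interval $(\ell_1+\dots+\ell_{i-1},\,\ell_1+\dots+\ell_i]$, so that $\sum_i\Delta_i=X_t$ a.s. The next theorem is due to Pitman and Uribe Bravo \cite{PU} for processes with continuous distributions, and to Gonz\'alez C\'azares and Mijatovi\'c \cite{GM} for all L\'evy processes.

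\begin{Thm}[Stick-breaking representation]\label{thm:SB}
Under $\bP$, the pair $(\uX_t,\,X_t-\uX_t)$ has the same law as $(-\sum_i\Delta_i^-,\,\sum_i\Delta_i^+)$.
\end{Thm}

We use two properties of this construction. First, $\ell_1$ is uniform on $(0,t)$, and given $\ell_1=r$ the sequence $(\ell_i,\Delta_i)_{i\ge2}$ is independent of $\Delta_1$ and is the same construction with horizon $t-r$. Second, the law of $(\ell_i)$ is invariant under size-biased permutation (see \cite{Pitman}). Hence, if $f\ge0$ and the event $A$ depends only on the unordered family $\{(\ell_i,\Delta_i)\}$ and on an independent variable, then
\begin{align}\label{eq:size}
t\,\bE[f(\ell_1,\Delta_1),\,A]=\bE\Big[\sum_i\ell_if(\ell_i,\Delta_i),\,A\Big].
\end{align}

Let $(S_n)$ be a random walk with step law $F$. Put $T_+:=\inf\{n\ge1\mid S_n>0\}$ and $T_-:=\inf\{n\ge1\mid S_n\le0\}$. For $b>0$ define the measures
\begin{align}\label{eq:chi}
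\chi_\pm:=\sum_{n\ge1}b^n\,\bP[S_n\in\cdot\,,\,T_\pm=n],\qquad
\cU:=\sum_{n\ge0}b^n\,\bP[S_n\in\cdot\,,\,T_->n].
\end{align}
The duality lemma and the Spitzer--Baxter identity (\cite[Chapters XII and XVIII]{Feller}) state that
\begin{align}\label{eq:Baxter}
\cU=\sum_{k\ge0}\chi_+^{*k}=\sum_{k\ge0}\frac{N^{*k}}{k!},\qquad N:=\sum_{n\ge1}\frac{b^n}{n}F^{*n}\big|_{(0,\infty)}.
\end{align}
These are identities of power series in $b$ with non-negative coefficients, so they hold for all $b>0$. Considering the last step of the walk, we also get
\begin{align}\label{eq:step}
\delta_0+bF*\cU=\cU+\chi_-.
\end{align}

\subsection{A functional equation and two concentration inequalities}

\begin{Thm}[Lau and Rao \cite{LR}]\label{thm:LR}
Let $\sigma$ be a $\sigma$-finite measure on $[0,\infty)$ with $\sigma\{0\}<1$. Let $f\ge0$ be locally integrable on $[0,\infty)$ and not a.e.\ zero, and suppose that $f(x)=\int f(x+y)\sigma(dy)$ a.e. Then there is $\alpha\in\bR$ with $\int\e^{-\alpha y}\sigma(dy)=1$, and $k(x):=\e^{\alpha x}f(x)$ satisfies $k(x+y)=k(x)$ for a.e.\ $x$, for every $y$ in the support of $\sigma$.
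\end{Thm}

The Kolmogorov--Rogozin inequality (\cite[Chapter 2]{Petrov}) gives, for every non-deterministic L\'evy process,
\begin{align}\label{eq:KR}
\sup_{y\in\bR}\bP[y\le X_r\le y+1]\le Cr^{-1/2}\quad(r\ge1).
\end{align}
Erd\H{o}s's form of the Littlewood--Offord lemma \cite{Erdos} gives the following. If at least $n$ of the numbers $d_1,\dots,d_k$ are at least $\eta>0$, and the signs are independent and fair, then
\begin{align}\label{eq:LO}
\sup_{y\in\bR}\bP\Big[y\le\sum_j\pm d_j\le y+R\Big]\le C(1+n)^{-1/2},
\end{align}
where $C$ depends only on $R/\eta$.

\section{Proof of the main results}\label{sec:proof}

Let $\mu$ satisfy $\bP_\mu[\tau>0]>0$. We work under $\bP$, with a variable $\xi$ of law $\mu$ independent of everything else. Put
\[
Z_t:=\xi+\uX_t,\quad Y_t:=X_t-\uX_t,\quad m_t:=\bP[Z_t+Y_t\in\cdot\,,\,Z_t\ge0],\quad p(t):=\bP[Z_t\ge0].
\]
The function $p$ is non-increasing, and $\bP_\mu[\tau>t]=p(t+)$.
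Let $Q_r(z):=\bP[z+X_r\in\cdot\,]|_+$, a measure of total mass $g_r(z)$.

For real $z$ and $x$, we have $z-x^-\ge0$ if and only if $z\ge0$ and $z+x\ge0$. Conditioning on $\ell_1$ in Theorem \ref{thm:SB} therefore gives the identity on which the limit theorems rest:
\begin{align}\label{eq:key}
t\,m_t=\int_0^t\bE[Q_r(Z_{t-r})*\delta_{Y_{t-r}},\ Z_{t-r}\ge0]\,dr.
\end{align}
Taking total masses,
\begin{align}\label{eq:keyp}
t\,p(t)=\int_0^t\bE[g_r(Z_{t-r}),\ Z_{t-r}\ge0]\,dr.
\end{align}
A first consequence is a lower bound for the survival probability.

\begin{Lem}\label{lem:lower}
We have $p(t)>0$ for all $t$, and $p(t)\ge\e^{-\lambda_0t-o(t)}$. If $t\to\infty$ and $x/t\to u\in(0,\infty)$, then $p(t)\ge\mu[x,\infty)\,\e^{-I(-u)t-o(t)}$.
\end{Lem}

\begin{proof}
Choose $\eta>0$ with $p(\eta)>0$, and $R$ with $\bP[\uX_\eta\ge-R]\ge1/2$. By \eqref{eq:keyp}, for $t>\eta$ and $y\ge0$,
\[
t\,p(t)\ge\bP[Z_\eta\ge y]\int_{t-\eta}^tg_r(y)\,dr.
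\]
Take $y=0$ and $y=x-R$, respectively, and apply Theorem \ref{thm:Cramer}.
\end{proof}

The next lemma, together with Theorem \ref{thm:WH}, shows that $\rho_\lambda$ is well defined up to and including $\lambda=\lambda_0$.

\begin{Lem}\label{lem:finite}
If $0<\lambda\le\lambda_0$ and $q>0$, then $\int_0^\infty(\e^{\lambda r}-\e^{-qr})\bP[X_r>0]\,r^{-1}dr<\infty$.
\end{Lem}

\begin{proof}
The integrand is bounded near $0$. For $r\ge1$, \eqref{eq:KR} under $\bP^{\theta_0}$ gives
\[
\e^{\lambda_0r}\bP[X_r>0]=\bE^{\theta_0}[\e^{-\theta_0X_r},\,X_r>0]\le Cr^{-1/2}\sum_{k\ge0}\e^{-\theta_0k}.\qedhere
\]
\end{proof}

We now solve the quasi-stationary equation for the walk obtained by observing $X$ at Poisson times.

\begin{Lem}\label{lem:walk}
Let $0<\lambda\le\lambda_0$, $\theta:=\theta(\lambda)$ and $q>0$. Let $F$ be the law of $X_{e_q}$, let $b:=(q+\lambda)/q$, and define $\cU$ by \eqref{eq:chi}. Then $\cU$ is finite, and its normalization $\bar\cU$ satisfies $\bar\cU*\rho_{-q}=\rho_\lambda$. The probability distributions $\eta$ on $[0,\infty)$ with
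\begin{align}\label{eq:walk}
b\,(\eta*F)|_+=\eta
\end{align}
are exactly $\zeta*\bar\cU$, $\zeta\in\cE_\theta$.
\end{Lem}

\begin{proof}
Since $F^{*n}$ is the law of $X$ at an independent gamma time,
\[
\sum_{n\ge1}\frac{b^n}{n}F^{*n}=\int_0^\infty(\e^{\lambda r}-\e^{-qr})\,\bP[X_r\in\cdot\,]\,\frac{dr}r.
\]
By Lemma \ref{lem:finite}, the measure $N$ in \eqref{eq:Baxter} is finite. Hence $\cU$ is finite, and $\bar\cU$ is compound Poisson with L\'evy measure $N$. Comparing with \eqref{eq:rho}, we get $\bar\cU*\rho_{-q}=\rho_\lambda$. By \eqref{eq:Baxter} and \eqref{eq:step}, the measures $\chi_\pm$ are finite and
\begin{align}\label{eq:fact}
\cU*(\delta_0-\chi_+)=\delta_0,\qquad\delta_0-bF=(\delta_0-\chi_+)*(\delta_0-\chi_-).
\end{align}

The measure $b\e^{\theta x}F(dx)$ is a probability distribution with mean $\varphi'(\theta-)/(q+\lambda)\le0$. For the walk with this step law, the probability of $\{T_\pm<\infty\}$ is $\int\e^{\theta x}\chi_\pm(dx)$, and $T_-$ is a.s.\ finite. Thus
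\begin{align}\label{eq:one}
\int\e^{\theta x}\chi_-(dx)=1,\qquad\int\e^{\theta x}\chi_+(dx)\le1.
\end{align}
Also $\chi_-(-\infty,0)\ge bF(-\infty,0)>0$, so $\chi_-\{0\}<1$.

The support of $\chi_-$ generates a dense subgroup of $\bG$. Indeed, suppose that $\chi_-$ is carried by $d\bZ$ with $d>0$. Integrating $\e^{(\theta+2\pi i/d)x}$ against the second identity in \eqref{eq:fact} gives $\int\e^{2\pi ix/d}\,b\e^{\theta x}F(dx)=1$. So $F$ is carried by $d\bZ$, and $\bG\subset d\bZ$.

For a distribution $\eta$ on $[0,\infty)$ put $\zeta:=\eta-\eta*\chi_+$, so that $\eta=\zeta*\cU$. By \eqref{eq:fact}, equation \eqref{eq:walk} is equivalent to $(\zeta*\chi_-)|_+=\zeta$. In terms of $f(x):=\zeta[x,\infty)$, this reads
\begin{align}\label{eq:ICFE}
f(x)=\int f(x-y)\,\chi_-(dy)\quad(x\ge0).
\end{align}
By \eqref{eq:one}, it holds when $\zeta$ is a multiple of an element of $\cE_\theta$.

Conversely, assume \eqref{eq:walk}. We first show that $\zeta\ge0$. Let $W_n:=W_0+S_n$, where $W_0$ has law $\eta$. Iterating \eqref{eq:walk} gives
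\[
\eta=b^n\,\bP[W_n\in\cdot\,,\ W_0,\dots,W_n\ge0].
\]
The events $E_k:=\{W_{n-k}<W_n,\ W_n\le W_{n-j}\text{ for }0<j<k\}$, $1\le k\le n$, are disjoint. On $E_k$, all of $W_0,\dots,W_n$ are non-negative as soon as $W_0,\dots,W_{n-k}$ are. Moreover, $E_k$ is the event $\{T_+=k\}$ for the walk made of the last $k$ steps in reverse order. Hence $E_k$ contributes $\eta*b^k\bP[S_k\in\cdot\,,\,T_+=k]$ to the right-hand side. Summing over $k$ and letting $n\to\infty$, we obtain $\eta\ge\eta*\chi_+$.

Thus $\zeta$ is a non-zero positive measure. It is not concentrated at $0$, by \eqref{eq:ICFE} and $\chi_-\{0\}<1$. Apply Theorem \ref{thm:LR}; by \eqref{eq:one}, $\alpha=\theta$. Since $k(x):=\e^{\theta x}f(x)$ is left-continuous and the support of $\chi_-$ generates a dense subgroup of $\bG$, we get $k(x+y)=k(x)$ for all $x>0$ and $y\in\bG_+$. Let $k_*$ be the common value of $k$ on $\bG\cap(0,\infty)$. Equation \eqref{eq:ICFE} at $x=0$ says that $k(0)=k(0)\chi_-\{0\}+k_*(1-\chi_-\{0\})$, so $k(0)=k_*$. Hence $\zeta$ is a multiple of an element of $\cE_\theta$.
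\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QSD}]
The rate $\lambda$ of a quasi-stationary distribution is positive because $\bP[X_1<0]>0$, and is at most $\lambda_0$ by Lemma \ref{lem:lower}. So let $0<\lambda\le\lambda_0$.

Let $\nu$ be a distribution on $[0,\infty)$, and let $H_q$ be the law of $\uX_{e_q}$. By Theorem \ref{thm:WH}, we have $F=H_q*\rho_{-q}$ and
\[
\int_0^\infty q\e^{-qt}\,\bP_\nu[X_t\in\cdot\,,\,\tau>t]\,dt=(\nu*H_q)|_+*\rho_{-q}.
\]
The map $t\mapsto\bE_\nu[f(X_t),\tau>t]$ is right-continuous for bounded continuous $f$. Hence $\nu$ is quasi-stationary with rate $\lambda$ if and only if, for every $q>0$,
\begin{align}\label{eq:res}
b\,(\nu*H_q)|_+*\rho_{-q}=\nu,\qquad b=(q+\lambda)/q.
\end{align}
If \eqref{eq:res} holds, then $\eta:=b(\nu*H_q)|_+$ is a probability distribution with $\nu=\eta*\rho_{-q}$, and it satisfies \eqref{eq:walk}. Conversely, if $\eta$ satisfies \eqref{eq:walk}, then $\nu:=\eta*\rho_{-q}$ satisfies \eqref{eq:res}. By Lemma \ref{lem:walk}, the solutions of \eqref{eq:res} are therefore $\zeta*\rho_\lambda$, $\zeta\in\cE_{\theta(\lambda)}$, whatever the value of $q$. The last assertion follows because $\rho_\lambda$ is carried by $\bG$.
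\end{proof}

We turn to Theorem \ref{thm:DoA}, and assume (A) for the rest of this section.
For a finite signed measure $\sigma$, put $\|\sigma\|:=\sup_B|\sigma(B)|$. Here $B$ ranges over all Borel sets if $\bG\ne\bR$ or if some $X_u$ has a non-singular law, and over the half-lines $[a,\infty)$ otherwise. This norm is translation invariant.

In the next three statements we fix $0<\theta\le\theta_0$, put $\lambda:=-\varphi(\theta)$, and use the notation \eqref{eq:J}. A sequence $(r_n,z_n)$ is called \textit{admissible} if $r_n\to\infty$ and the distance from $-z_n/r_n$ to $J$ tends to $0$. Adding constants to $r_n$ and $z_n$ preserves admissibility.

We begin with a ratio limit theorem for the process without killing.

\begin{Lem}\label{lem:ratio}
For every admissible sequence, every $s\in\bR$ and every $y\in\bG$,
\begin{align}\label{eq:ratio}
\frac{g_{r_n+s}(z_n+y)}{g_{r_n}(z_n)}\to\e^{\theta y-\lambda s}.
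\end{align}
If moreover $z_n\in\bG$, then $\|Q_{r_n}(z_n)/g_{r_n}(z_n)-\gamma_\theta\|\to0$.
\end{Lem}

\begin{proof}
Let $A_n:=\{z_n+X_{r_n}\ge0\}$. By Theorem \ref{thm:Cramer} and \eqref{eq:IJ}, $\bP[A_n]=\e^{\theta z_n-\lambda r_n+o(r_n)}$. Fix $s>0$ and a Borel set $B$. Let $f_n$ be the proportion of indices $j\le k_n:=\lfloor r_n/s\rfloor$ with $X_{js}-X_{(j-1)s}\in B$. By \eqref{eq:tilt} and Hoeffding's inequality,
\[
\bP\big[\,|f_n-\bP^\theta[X_s\in B]|>\eps,\ A_n\big]\le2\e^{\theta z_n-\lambda r_n-2\eps^2k_n}=o(\bP[A_n]).
\]
The $k_n$ increments are exchangeable given $A_n$, so
\[
\bP[X_s\in B\mid A_n]=\bE[f_n\mid A_n]\to\bP^\theta[X_s\in B].
\]
In terms of the non-decreasing functions $h_n(y):=g_{r_n-s}(z_n+y)/g_{r_n}(z_n)$, this says that
\[
\bE[h_n(X_s),\,X_s\in B]\to\bE[\e^{\theta X_s+\lambda s},\,X_s\in B].
\]
Let $D_s\subset\bG$ be the set of $y$ such that the law of $X_s$ charges both $[y,y+\eps)$ and $(y-\eps,y]$ for every $\eps>0$. Then $\bP[X_s\in D_s]=1$. Taking these intervals for $B$ and using monotonicity, we obtain
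\begin{align}\label{eq:hn}
h_n(y)\to\e^{\theta y+\lambda s}\quad(y\in D_s)
\end{align}
for every admissible sequence.

Let $\Gamma$ be the set of $y$ such that $g_{r_n}(z_n+y)/g_{r_n}(z_n)\to\e^{\theta y}$ for every admissible sequence. It is a group. For $y,y'\in D_1$, applying \eqref{eq:hn} to $(r_n+1,z_n-y')$ at the points $y$ and $y'$ shows that $y-y'\in\Gamma$. If $X_1$ is non-lattice, it follows that $\Gamma$ is dense, and then $\Gamma=\bR$ by monotonicity. If $\bG=h\bZ$, then $D_1$ contains $0$ and the atoms of the L\'evy measure, so $\Gamma\supset\bG$. Combining $\Gamma\supset\bG$ with \eqref{eq:hn} at one point of $D_s$ gives \eqref{eq:ratio} for negative $s$. Positive $s$ follows by shifting $r_n$.

The measure $Q_r(z)$ gives mass $g_r(z-y)$ to $[y,\infty)$ for $y\ge0$. So the last assertion follows from \eqref{eq:ratio} when $\bG\ne\bR$, and also when the norm is taken over half-lines. Suppose finally that $\bG=\bR$ and that some $X_u$ has a non-singular law. For any $u>0$, let $k$ be the density of the absolutely continuous part of the law of $X_u$, and let $k_R:=k1_{[-R,R]}$. By \eqref{eq:ratio}, the measures $\omega_n:=\bP[z_n+X_{r_n-u}\in\cdot\,]/g_{r_n}(z_n)$ converge vaguely on $\bR$ to $\theta\e^{\lambda u-\theta x}dx$. On $[0,\infty)$, the measure $Q_{r_n}(z_n)/g_{r_n}(z_n)$ dominates the one with density $\omega_n*k_R$. Approximating $k_R$ in $L^1$ by continuous functions, we see that
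\[
\omega_n*k_R(x)\to\theta\e^{-\theta x}\int_{-R}^R\e^{\theta y+\lambda u}k(y)\,dy\quad\text{in }L^1_{\rm loc}.
\]
As $R\to\infty$, the integral tends to the mass of the absolutely continuous part of the law of $X_u$ under $\bP^\theta$. This mass tends to $1$ as $u\to\infty$, because the singular mass is submultiplicative in $u$ and is less than $1$ for some $u$. Convergence in total variation follows.
\end{proof}

Consider the following hypothesis on $\mu$ and on a sequence $t_n\to\infty$:
\begin{align}\label{eq:H}
\bE[\e^{\beta\xi}]<\infty\ \text{ for all }\beta<\theta,\qquad p(t_n)\ge\e^{-\lambda t_n-o(t_n)}.
\end{align}
We show that, under \eqref{eq:H}, only the pairs $(r,z)$ covered by Lemma \ref{lem:ratio} matter in \eqref{eq:keyp}. For $\delta,K>0$ put
\begin{align*}
\cG(\delta,K)&:=\{(r,z)\mid r\ge K,\ z\ge0,\ -z/r\in J_\delta\},\\
B_{\delta,K}(t)&:=\int_0^t\bE[g_r(Z_{t-r}),\ Z_{t-r}\ge0,\ (r,Z_{t-r})\notin\cG(\delta,K)]\,dr.
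\end{align*}

\begin{Lem}\label{lem:bad}
Under \eqref{eq:H}, $B_{\delta,K}(t_n+s)=o(t_np(t_n))$ for all $\delta,K>0$ and $s\ge0$.
\end{Lem}

\begin{proof}
We are free to decrease $\delta$ and to increase $K$. So assume that $v-\delta=\varphi'(\beta_0)$ for some $\beta_0\in(0,\theta)$. Then $I(v-\delta/2)\ge I(v-\delta)+\beta_0\delta/2$. By Theorem \ref{thm:Cramer}, we may also assume that
\begin{align}\label{eq:half}
\bP[X_r\ge(v-\delta/2)r]\le\tfrac12\,\bP[X_r\ge(v-\delta)r]\quad(r\ge K).
\end{align}
Let $D:=\{(r,x)\mid r<K\text{ or }x/r\notin J_{\delta/2}\}$. We claim that
\begin{align}\label{eq:two}
g_r(z)\le2\,\bP[z+X_r\ge0,\ (r,X_r)\in D]\quad(z\ge0,\ (r,z)\notin\cG(\delta,K)).
\end{align}
If $r<K$, or if $\theta<\theta_0$ and $-z/r>v+\delta$, then $z+X_r\ge0$ implies $(r,X_r)\in D$. In the remaining case $r\ge K$ and $-z/r<v-\delta$, and \eqref{eq:half} gives $\bP[(r,X_r)\notin D]\le g_r(z)/2$. This proves \eqref{eq:two}.

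In the stick-breaking construction with horizon $t$, put
\[
A_t:=\Big\{\xi-\sum_i\Delta_i^-\ge0\Big\},\qquad L_t:=\sum_i\ell_i1_D(\ell_i,\Delta_i)\le t.
\]
Then $\bP[A_t]=p(t)$. By \eqref{eq:two} and \eqref{eq:size}, for every $\eps>0$,
\begin{align}\label{eq:BL}
B_{\delta,K}(t)\le2t\,\bP[(\ell_1,\Delta_1)\in D,\,A_t]=2\,\bE[L_t,\,A_t]\le2\eps t\,p(t)+2t\,\bP[L_t>\eps t,\,A_t].
\end{align}

Take $\kappa$ and $c$ from Lemma \ref{lem:Chernoff} applied with $\delta/2$, and let $\beta\in[\theta-\kappa,\theta)$. For all $r>0$,
\[
\bE^\beta[\exp(cr1_D(r,X_r))]\le M:=\max\{3,\e^{cK}\}.
\]
Conditioning on $\ell_1$, we see that $a(t):=\bE^\beta[\e^{cL_t}]\le\e^{ct}$ satisfies $t\,a(t)\le M\int_0^ta(u)du$. Hence $t^{-M}\int_0^ta(u)du$ is non-increasing, and $a(t)\le M\e^ct^{M-1}$ for $t\ge1$. On $A_t$ we have $\xi+X_t\ge0$, so \eqref{eq:tilt} gives
\[
\bP[L_t>\eps t,\,A_t]\le\bE[\e^{\beta\xi}]\,M\e^c\,t^{M-1}\,\e^{(\varphi(\beta)-c\eps)t}.
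\]
Since $c$ does not depend on $\beta$, we can choose $\beta$ with $\varphi(\beta)-c\eps<-\lambda$. At $t=t_n+s$, the right-hand side is then $o(p(t_n))$ by \eqref{eq:H}. As $p(t_n+s)\le p(t_n)$ and $\eps$ is arbitrary, the lemma follows from \eqref{eq:BL}.
\end{proof}

Thus the exponential order of the survival probability already determines the conditional limit.

\begin{Prop}\label{prop:key}
Let $\mu$ be carried by $\bG_+$, and assume \eqref{eq:H}. Then $\|\mu_{t_n}-\nu_\lambda\|\to0$ and $p(t_n+)/p(t_n)\to1$.
\end{Prop}

\begin{proof}
By \eqref{eq:keyp},
\[
\pi_n:=\frac1{t_np(t_n)}\int_0^{t_n}\bE[g_r(Z_{t_n-r})\,\delta_{Y_{t_n-r}},\ Z_{t_n-r}\ge0]\,dr
\]
is a probability distribution on $\bG_+$. We first prove that
\begin{align}\label{eq:approx}
\left\|\frac{m_{t_n+s}}{p(t_n)}-\e^{-\lambda s}\,\gamma_\theta*\pi_n\right\|\to0\quad(s\ge0).
\end{align}
Fix $s\ge0$ and $\eps>0$. There are $\delta$ and $K$ such that
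\begin{align}\label{eq:unif}
\|Q_{r+s}(z)-\e^{-\lambda s}g_r(z)\gamma_\theta\|\le\eps g_r(z)\quad((r,z)\in\cG(\delta,K),\ z\in\bG).
\end{align}
Indeed, otherwise we could pick a violating pair in each $\cG(1/n,n)$, and this admissible sequence would contradict Lemma \ref{lem:ratio}. Increase $K$ so that $s(|v|+\delta/2)/K\le\delta/2$. Then $(r+s,z)\in\cG(\delta/2,K+s)$ implies $(r,z)\in\cG(\delta,K)$. By \eqref{eq:key},
\[
(t_n+s)\,m_{t_n+s}=\int_{-s}^{t_n}\bE[Q_{r+s}(Z_{t_n-r})*\delta_{Y_{t_n-r}},\ Z_{t_n-r}\ge0]\,dr.
\]
Split this integral, and the one defining $\pi_n$, according to whether $(r,Z_{t_n-r})\in\cG(\delta,K)$. Using \eqref{eq:unif} on that set, we get
\[
\|(t_n+s)m_{t_n+s}-\e^{-\lambda s}t_np(t_n)\,\gamma_\theta*\pi_n\|
\le\eps t_np(t_n)+B_{\delta/2,K+s}(t_n+s)+B_{\delta,K}(t_n).
\]
Lemma \ref{lem:bad} now gives \eqref{eq:approx}.

In particular $p(t_n+s)/p(t_n)\to\e^{-\lambda s}$ for all $s\ge0$. By monotonicity $p(t_n+)/p(t_n)\to1$, so the total variation distance between $\mu_{t_n}$ and $\tilde\mu_n:=m_{t_n}/p(t_n)$ tends to $0$.

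Put $\cP_sf(x):=\bE[f(x+X_s),\,x+\uX_s\ge0]$. The Markov property gives $m_{t_n+s}/p(t_n)=\tilde\mu_n\cP_s$. Hence
\[
\tilde\mu_n[R,\infty)\,\bP[\uX_s\ge-R]\le p(t_n+s)/p(t_n).
\]
Letting $n$, then $R$, then $s$ tend to infinity shows that $(\tilde\mu_n)$ is tight. By \eqref{eq:approx} with $s=0$, so is $(\pi_n)$.

Consider a subsequence along which $\pi_n\to\pi$ weakly. Since $x\mapsto\gamma_\theta*\delta_x$ is continuous on $\bG$ in total variation, $\gamma_\theta*\pi_n\to\nu:=\gamma_\theta*\pi$ in total variation. By \eqref{eq:approx}, $\|\tilde\mu_n\cP_s-\e^{-\lambda s}\nu\|\to0$ for every $s\ge0$. For bounded continuous $f$, the function $\cP_sf$ is continuous outside the countable set of atoms of $-\uX_s$. If $\bG=\bR$, this set is $\nu$-null. If $\bG\ne\bR$, then $\tilde\mu_n\to\nu$ in total variation. In both cases we obtain $\nu\cP_s=\e^{-\lambda s}\nu$ for all $s\ge0$.

Thus $\bP_\nu[\uX_s\ge0]=\e^{-\lambda s}$ is continuous in $s$, so the events $\{\uX_s\ge0\}$ and $\{\tau>s\}$ agree $\bP_\nu$-a.s. Hence $\nu$ is a quasi-stationary distribution on $\bG_+$ with rate $\lambda$. By Theorem \ref{thm:QSD}, $\nu=\nu_\lambda$. The limit does not depend on the subsequence, which completes the proof.
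\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DoA}]
Let $\vartheta(x)$ be the minimum in \eqref{eq:tail}, and put $\theta:=\liminf_{x\to\infty}\vartheta(x)$. Then $\bE[\e^{\beta\xi}]<\infty$ for every $\beta<\theta$. We distinguish three cases.

\textit{Case 1: $\theta=0$.} We show that $\mu_t$ does not converge. First, $\limsup t^{-1}\log p(t)=0$. If $\theta_0=0$, this is the first bound in Lemma \ref{lem:lower}. Otherwise there are $x_n\to\infty$ with $\mu[x_n,\infty)=\e^{-o(x_n)}$. The second bound at the times $x_n/u$ shows that the upper limit is at least $-I(-u)$, which tends to $0$ as $u\to\infty$.

Suppose that $\mu_t$ converges. Then there is $R$ with $\mu_t[0,R]\ge1/2$ for large $t$. Choose $s$ with $\eta:=\bP_R[\tau\le s]>0$. For large $t$ we get $\bP_\mu[\tau>t+s]\le(1-\eta/2)\bP_\mu[\tau>t]$. So $p$ decays exponentially, a contradiction.

\textit{Case 2: $\theta=\theta_0>0$.} The limit \eqref{eq:tail} exists. By Lemma \ref{lem:lower}, \eqref{eq:H} holds for every sequence $t_n\to\infty$. Proposition \ref{prop:key} gives $\|\mu_t-\nu_{\lambda_0}\|\to0$.

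\textit{Case 3: $0<\theta<\theta_0$.} Put $\lambda:=-\varphi(\theta)$ and $u:=-\varphi'(\theta)>0$, so that $I(-u)=\lambda-\theta u$ by \eqref{eq:IJ}. If $t_n\to\infty$ and $\vartheta(ut_n)\to\theta$, then Lemma \ref{lem:lower} gives
\[
p(t_n)\ge\e^{-\theta ut_n-I(-u)t_n-o(t_n)}=\e^{-\lambda t_n-o(t_n)}.
\]
Hence $\|\mu_{t_n}-\nu_\lambda\|\to0$ by Proposition \ref{prop:key}. If the limit \eqref{eq:tail} exists, this applies to every sequence, so $\|\mu_t-\nu_\lambda\|\to0$.

Conversely, suppose that $\mu_t$ converges weakly. At least one sequence $(t_n)$ as above exists, so the limit is $\nu_\lambda$. The function $x\mapsto\bP_x[\tau>1]$ is monotone, and $\nu_\lambda$ has no atoms unless $\bG$ is discrete. Therefore
\[
\frac{\bP_\mu[\tau>t+1]}{\bP_\mu[\tau>t]}=\int\bP_x[\tau>1]\,\mu_t(dx)\to\e^{-\lambda},
\]
and $p(t)=\e^{-\lambda t+o(t)}$. Let $0<\delta<u$. Take $\kappa$ and $c$ from Lemma \ref{lem:Chernoff}, and choose $\beta\in[\theta-\kappa,\theta)$ with $\varphi(\beta)-c<-\lambda$. Splitting according to whether $|X_t+ut|\le\delta t$ and using \eqref{eq:tilt}, we get
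\begin{align*}
p(t)\le\bP[\xi+X_t\ge0]&\le2\,\bE[\e^{\beta\xi}]\,\e^{(\varphi(\beta)-c)t}+\mu[(u-\delta)t,\infty)\,g_t((u+\delta)t)\\
&\le o(p(t))+\mu[(u-\delta)t,\infty)\,\e^{\theta(u+\delta)t-\lambda t}.
\end{align*}
Hence $\limsup\vartheta(x)\le\theta(u+\delta)/(u-\delta)$. Letting $\delta\to0$ shows that the limit \eqref{eq:tail} exists.
\end{proof}

It remains to prove Theorem \ref{thm:surv}. Assume $\lambda_0>0$, fix $x>0$ in $\bG$, and take $\mu=\delta_x$. Put $a_r:=g_r(x)$. Since $a_r\ge p(r)$, this function is bounded below on bounded intervals. Lemma \ref{lem:ratio} applies with $\theta=\theta_0$ and constant $z_n$, because $0\in J$.

The following estimate replaces the convolution equivalence assumed in \cite{DS}.

\begin{Lem}\label{lem:conv}
For $0\le u\le t$, we have $a_u\,a_{t-u}\le C\,(1+u\wedge(t-u))^{-1/2}\,a_t$.
\end{Lem}

\begin{proof}
By symmetry, let $u\le t/2$. By \eqref{eq:ratio}, $a_ua_{t-u}\le g_t(2x)\le Ca_t$, so it is enough to consider large $u$. For such $u$, \eqref{eq:ratio} also gives $a_u\le C\,\bP[0\le X_u\le x]$. Put $A:=\{x+X_t\ge0\}$, so that $\bP[A]=a_t$. Then $a_ua_{t-u}\le C\,\bP[0\le X_u\le x,\,A]$, and it suffices to prove
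\begin{align}\label{eq:bridge}
\bP[0\le X_u\le x\mid A]\le Cu^{-1/2}.
\end{align}

Let $k:=\lfloor u\rfloor$ and $n:=\lfloor t/2\rfloor$. For $1\le j\le n$, put $D_j:=X_j-X_{j-1}$ and $D_j':=X_{t-j+1}-X_{t-j}$. These are increments over disjoint intervals. Choose $\eta>0$ with $2c:=\bP^{\theta_0}[\,|D_1-D_1'|\ge\eta\,]>0$; neither $\eta$ nor $c$ depends on $t$. Let $N_i$ be the number of $j\le i$ with $|D_j-D_j'|\ge\eta$.

By \eqref{eq:tilt}, Hoeffding's inequality and $a_t=\e^{-\lambda_0t+o(t)}$, there is $c'>0$ with $\bP[N_n<cn\mid A]\le C\e^{-c't}$. The pairs $(D_j,D_j')$ are exchangeable given $A$. So, given $A$ and $N_n$, the variable $N_k$ is hypergeometric with mean $kN_n/n$, and its variance does not exceed its mean. Chebyshev's inequality gives
\begin{align}\label{eq:Nk}
\bP[N_k<ck/2\mid A]\le\frac4{ck}+C\e^{-c't}\le\frac Ck.
\end{align}

Let $\cH$ be generated by $X_t$, by $X_u-X_k$ and by the unordered pairs $\{D_j,D_j'\}$, $j\le k$. Both $A$ and $N_k$ are $\cH$-measurable. Given $\cH$, the variable $X_u$ is a constant plus $\frac12\sum_{j\le k}\pm|D_j-D_j'|$, with independent fair signs. By \eqref{eq:LO},
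\[
\bP[0\le X_u\le x\mid\cH]\le C(1+N_k)^{-1/2}.
\]
Together with \eqref{eq:Nk}, this proves \eqref{eq:bridge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surv}]
The function $w(t):=t\,p(t)/a_t$ is locally bounded. By \eqref{eq:keyp},
\begin{align}\label{eq:w}
w(t)=\int_0^t\frac{\bE[g_{t-u}(Z_u),\,Z_u\ge0]}{a_t}\,du.
\end{align}
Since $Z_u\le x$, the integrand is at most $p(u)a_{t-u}/a_t$. Let $t\ge K\ge1$. By Lemma \ref{lem:conv}, on $[0,K]$ the integrand is bounded by a constant depending on $K$ but not on $t$. The integral over $[K,t]$ is at most
\begin{align}\label{eq:rest}
\int_K^tw(u)\frac{a_ua_{t-u}}{u\,a_t}\,du
\le C\sup_{[K,t]}w\int_K^t\frac{du}{u\sqrt{1+u\wedge(t-u)}}
\le C'K^{-1/2}\sup_{[K,t]}w,
\end{align}
where $C'$ depends on neither $K$ nor $t$. Choosing $K$ with $C'K^{-1/2}\le1/2$, we conclude that $w$ is bounded.

Now let $K$ be arbitrary. By \eqref{eq:ratio}, $g_{t-u}(z)/a_t\to\e^{\theta_0(z-x)+\lambda_0u}$ for $z\in\bG$. By bounded convergence, the integral over $[0,K]$ in \eqref{eq:w} tends to
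\[
\e^{-\theta_0x}\int_0^K\e^{\lambda_0u}\,\bE[\e^{\theta_0Z_u},\,Z_u\ge0]\,du.
\]
By \eqref{eq:rest}, the remainder is $O(K^{-1/2})$ uniformly in $t$. Letting $K\to\infty$, we find that $0<V(x)<\infty$ and $w(t)\to\e^{-\theta_0x}V(x)$. Finally, $a_t\sim\e^{\theta_0x}\bP[X_t\ge0]$ by \eqref{eq:ratio}, and $\bP_x[\tau>t]=p(t+)\sim p(t)$ by Lemma \ref{lem:lower} and Proposition \ref{prop:key}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{Spectrally positive processes}

Here $\bG=\bR$, and comparing Theorem \ref{thm:QSD} with \cite[Theorem 1.1]{Yamato} shows that $\nu_\lambda(dx)=\lambda W^{(-\lambda)}(x)dx$. When $X_1$ is non-lattice, Corollary \ref{cor:DoA} gives the domain of attraction of each of these distributions. It also shows that conditions (i) and (ii) of \cite[Corollary 1.6]{Yamato} are not needed.

For instance, let $X$ be the sum of a standard Brownian motion, the drift $-2t$ and an independent compound Poisson process with L\'evy measure
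\[
\sum_{k\ge1}x_k^{-3/2}\e^{-x_k}\delta_{x_k},\qquad x_k:=2^{2^k}.
\]
Then $\varphi$ is finite exactly on $[0,1]$, and $\varphi'(1-)=-1+\sum_kx_k^{-1/2}<0$. So $\theta_0=1$. Under $\bP^{\theta_0}$, the L\'evy measure is $\sum_kx_k^{-3/2}\delta_{x_k}$, and neither its tail nor its truncated second moment is regularly varying. The process thus satisfies neither of those two conditions. Nevertheless, $\mu_t\to\nu_{\lambda_0}$ in total variation for every point mass $\mu$ on $(0,\infty)$.

\subsection*{Spectrally negative processes}

Let $X$ have no positive jumps, and let $\bE X_1<0$. For $0<\lambda\le\lambda_0$, let $\theta^*\ge\theta_0$ be the larger root of $\varphi=-\lambda$. The first passage time $\tau_x^+$ above $x$ satisfies $\bE[\e^{\lambda\tau_x^+},\,\tau_x^+<\infty]=\e^{-\theta^*x}$. By Kendall's identity (\cite[Chapter VII]{Bertoin}), the L\'evy measure of $\rho_\lambda$ is $x^{-1}\e^{-\theta^*x}dx$, so $\rho_\lambda$ is exponential with rate $\theta^*$. With $\theta=\theta(\lambda)$, the complete list of quasi-stationary distributions is
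\[
\nu_\lambda(dx)=\frac{\theta\theta^*}{\theta^*-\theta}\,(\e^{-\theta x}-\e^{-\theta^*x})\,dx\quad(\lambda<\lambda_0),\qquad
\nu_{\lambda_0}(dx)=\theta_0^2\,x\,\e^{-\theta_0x}dx.
\]

\subsection*{Simple random walk in continuous time}

Let $X$ jump by $+1$ at rate $b$ and by $-1$ at rate $a>b>0$. Then $\bG=\bZ$, $\theta_0=\frac12\log(a/b)$ and $\lambda_0=(\sqrt a-\sqrt b)^2$. Let $\sqrt{b/a}<r<1$. By Corollary \ref{cor:DoA}, a distribution $\mu$ on $\{0,1,2,\dots\}$ is attracted to the quasi-stationary distribution with rate $a+b-ar-b/r$ if and only if $\mu[n,\infty)^{1/n}\to r$. It is attracted to $\nu_{\lambda_0}$ if and only if $\limsup_n\mu[n,\infty)^{1/n}\le\sqrt{b/a}$. For every other $\mu$, the law $\mu_t$ has no limit. After a shift of the state space by one, this settles the two problems of Pollett \cite{Pollett} mentioned in the introduction.

\end{document}
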